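\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=orange]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theon}{Theorem}
\newtheorem*{propn}{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Pwp}[1]{\mathbb{P}_g^{\mathrm{WP}}\left(#1\right)}
\newcommand{\Ewp}[1]{\mathbb{E}_g^{\mathrm{WP}}\left[#1\right]}

\title{A short proof that random hyperbolic surfaces\\ are tangle-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Monk and Thomas proved that, for $0<a<1$, a Weil-Petersson random surface of genus $g$ is $(a\log g)$-tangle-free
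  with probability $1-O((\log g)^2/g^{1-a})$. We give a short proof, with the same error term, which quotes only exact
  identities and no volume estimate. Mirzakhani's bound on sums of products of volumes is replaced by an induction of
  a few lines on a single sequence of numbers, and all topological types of tangles are then estimated together.
\end{abstract}

\section*{Introduction}

The purpose of this article is to simplify the proof of the main theorem of Monk and Thomas \cite{MT}, including the
volume estimates on which it rests. We write $A=O(B)$ when $|A|\leq CB$ for an absolute constant $C$, and $A\asymp B$
when $A=O(B)$ and $B=O(A)$.

\subsection*{Tangles on random surfaces}

The following notion was introduced in \cite{MT}, by analogy with Bordenave's tangle-free graphs \cite{Bor}.

\begin{defi}
  Let $L>0$. A closed, connected, oriented hyperbolic surface is \emph{$L$-tangled} if it contains a pair of pants or a
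  one-holed torus with geodesic boundary of total length at most $2L$. If it does not, it is \emph{$L$-tangle-free}.
\end{defi}

For the Weil-Petersson probability, tangles are rare up to the scale $\log g$.

\begin{theon}[Theorem \ref{theo:main}; Monk--Thomas]
  For $g\geq2$ and $0<a<1$,
  \[
    \Pwp{X\text{ is }(a\log g)\text{-tangle-free}}=1-O\left(\frac{(\log g)^2}{g^{1-a}}\right).
  \]
\end{theon}

\subsection*{Earlier proofs}

Like Monk and Thomas, we bound the expected number of tangles using Mirzakhani's integration formula. The difficulty
is then to show that the moduli spaces of all the possible complements of a tangle have total volume $O(V_g/g)$, where
$V_g$ is the volume of the moduli space in genus $g$. A complement can be disconnected, so sums of products of volumes
appear.

In \cite[Section 2.5]{MT}, four topological cases are treated in turn, by means of two lemmas of Mirzakhani. The first,
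\cite[Lemma 3.2]{Mir13}, follows quickly from three exact identities: Mirzakhani's recursion, the dilaton equation and
the KdV equation. The second, \cite[Lemma 3.3]{Mir13}, bounds the sums of products and is harder. In the arXiv version
of \cite{Mir13}, this bound comes from a term-by-term induction, given as a sketch, over all the coefficients of the
volume polynomials in all signatures. Sharper bounds follow from the large-genus asymptotics of Mirzakhani and Zograf
\cite{MZ}, which build on \cite{Mir13}.

The closest argument to ours is a recent one of Liu and Xu \cite[Lemma 4.1]{LX26}. When both factors of a product have
at least two boundary components, they read the bound off the KdV equation, and so do we. For a factor with only one
boundary component, they split the sum at genus $\varepsilon g$. Below this threshold they use a factorial upper bound
on volumes, obtained by comparison with the topological recursion of a cubic spectral curve.

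\subsection*{The simplification}

We work with one sequence, the volumes $V_{g,2}$ of the moduli spaces of surfaces with two cusps.

\begin{propn}[Proposition \ref{prop:ratio}]
  For $g\geq2$, we have $V_{g,2}\asymp g^2\,V_{g-1,2}$.
\end{propn}

This statement is known in a more precise form \cite[Theorem 3.5]{Mir13}, but in \cite{Mir13} and \cite{LX26} the upper
bound is a \emph{consequence} of the estimates on sums of products. Our contribution is to reverse the order: the upper
bound follows directly from the KdV equation, by applying the induction hypothesis to the smaller factor of each
product. It allows us to compare every component of a complement with a surface with two cusps, after which a single
convolution inequality covers all the topological types.

We therefore need no induction on the coefficients of volume polynomials, no factorial bound and no asymptotic formula.
No new tool is brought in either, since the three identities we use already underlie \cite[Lemma 3.2]{Mir13}. We
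reprove the part of that lemma which we need.

\subsection*{Outline of the paper}

\begin{itemize}
\item Section \ref{sec:model}: the identities we quote, and their immediate consequences.
\item Section \ref{sec:ratio}: the induction on the sequence $V_{g,2}$.
\item Section \ref{sec:random}: the proof of the theorem.
\end{itemize}

\section{The Weil-Petersson model and its exact identities}
\label{sec:model}

\subsection{Volumes and probability}

For $2g-2+n>0$, let $V_{g,n}(\ell)$ be the Weil-Petersson volume of the moduli space of hyperbolic surfaces of genus $g$
with $n$ numbered geodesic boundary components of lengths $\ell=(\ell_1,\dots,\ell_n)$. We set
$|\ell|=\ell_1+\dots+\ell_n$, $V_{g,n}=V_{g,n}(0)$ and $V_g=V_{g,0}$. The probability $\mathbb{P}_g^{\mathrm{WP}}$ is the
volume measure on the moduli space of closed surfaces of genus $g$, divided by $V_g$.

By \cite{Mir07}, the volume $V_{g,n}(\ell)$ is a symmetric polynomial of the form
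\begin{equation}
  \label{eq:poly}
  V_{g,n}(\ell)=\sum_{d_1,\dots,d_n\geq0}[d_1,\dots,d_n]_g\prod_{i=1}^n\frac{(\ell_i/2)^{2d_i}}{(2d_i+1)!},
  \qquad [d_1,\dots,d_n]_g\geq0.
\end{equation}
In particular $V_{g,n}=[0^n]_g$, where $0^n$ is a list of $n$ zeros. A bracket is taken to be zero if an entry or the
genus is negative, or if $2g-2+n\leq0$. We use the orbifold normalisation, in which
\begin{equation}
  \label{eq:base}
  V_{0,3}(\ell)=1\qquad\text{and}\qquad V_{1,1}(\ell)=\frac{\ell^2+4\pi^2}{48}.
\end{equation}
For a possibly disconnected surface $Y$ with numbered boundary, $V_Y(\ell)$ denotes the product of the volume
polynomials of its components, and $V_Y=V_Y(0)$.

\subsection{The integration formula}

Let $\Gamma$ be an ordered family of $k$ disjoint, non-contractible, pairwise non-homotopic simple closed curves on a
closed surface of genus $g\geq3$. Suppose that $\Gamma$ is the common boundary of a subsurface $T$ and of its complement
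$Y$. Let $N_L^\Gamma(X)$ count the geodesic multicurves on $X$ which lie in the mapping class group orbit of $\Gamma$ and
have total length at most $2L$. Mirzakhani's integration formula \cite{Mir07} states that, for a constant
$0<C_\Gamma\leq1$,
\begin{equation}
  \label{eq:integration}
  \Ewp{N_L^\Gamma}=\frac{C_\Gamma}{V_g}\int_{\ell\in\R_{\geq0}^k,\ |\ell|\leq2L}
  V_T(\ell)\,V_Y(\ell)\,\ell_1\cdots\ell_k\di\ell.
\end{equation}

\subsection{Three identities between coefficients}

The following formulas are (III) and special cases of (II) and (Ia) in \cite[Section 2]{MZ}. Each sum has finitely many
non-zero terms.

\paragraph{Mirzakhani's recursion \cite{Mir07}.}
The numbers $\alpha_i=(1-2^{1-2i})\zeta(2i)$ increase from $\alpha_0=\frac12$ to the limit $1$. If $n\geq1$,
$2g-2+n\geq2$ and $D=(d_2,\dots,d_n)$, then for all $d\geq0$,
\begin{equation}
  \label{eq:recursion}
  [d,D]_g=\sum_{m\geq d}\alpha_{m-d}\,R_m,
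\end{equation}
where
\begin{align*}
  R_m={}&8\sum_{j=2}^n(2d_j+1)\,[m+d_j-1,(d_i)_{i\neq1,j}]_g\\
  &+16\sum_{p+q=m-2}\Bigg([p,q,D]_{g-1}
    +\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{2,\dots,n\}}}[p,(d_i)_{i\in I}]_{g_1}\,[q,(d_i)_{i\in J}]_{g_2}\Bigg).
\end{align*}
We shall only use that $R_m$ is non-negative and independent of $d$, and that $R_0=0$ when all the entries of $D$
vanish.

\paragraph{The dilaton equation \cite{DN}.}
For $2g-2+n>0$,
\begin{equation}
  \label{eq:dilaton}
  (2g-2+n)\,V_{g,n}=\sum_{d\geq1}(-1)^{d-1}c_d\,[d,0^n]_g,\qquad c_d=\frac{d\,\pi^{2d-2}}{2\,(2d+1)!}.
\end{equation}

\paragraph{The KdV equation \cite[Proposition 3.3]{LX09}.}
For $g\geq1$,
\begin{equation}
  \label{eq:kdv}
  [1,0]_g=V_{g-1,4}+6\sum_{i=1}^{g-1}V_{i,2}\,V_{g-i,2}.
\end{equation}

\subsection{Immediate consequences}

The next lemma and its proof are due to Mirzakhani \cite[Lemma 3.2]{Mir13}.

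\begin{lemm}
  \label{lemm:basic}
  For $2g-2+n>0$,
  \begin{enumerate}
  \item $\ell_1\cdots\ell_n\,V_{g,n}(\ell)\leq e^{|\ell|/2}\,V_{g,n}$ for all $\ell\in\R_{\geq0}^n$;
  \item $\frac12V_{g,n+1}\leq[1,0^n]_g\leq V_{g,n+1}$;
  \item $V_{g,n+1}\asymp(2g-2+n)\,V_{g,n}$.
  \end{enumerate}
\end{lemm}

\begin{proof}
  Brackets are non-increasing in each entry. This is visible in \eqref{eq:base} for the signatures $(0,3)$ and $(1,1)$,
  as $[0]_1=\frac{\pi^2}{12}$ and $[1]_1=\frac12$. Otherwise it follows from \eqref{eq:recursion} and symmetry, because
  $(\alpha_i)$ is increasing. This proves the upper bound in (2). It also proves (1): every bracket in \eqref{eq:poly}
  is at most $V_{g,n}$, and $x\sum_d\frac{(x/2)^{2d}}{(2d+1)!}=2\sinh\frac x2\leq e^{x/2}$.

  For the lower bound in (2), take $D=0^n$ in \eqref{eq:recursion}. Since $R_0=0$,
  \[
    V_{g,n+1}=\sum_{m\geq1}\alpha_mR_m\leq2\sum_{m\geq1}\alpha_{m-1}R_m=2\,[1,0^n]_g.
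  \]

  Finally, $c_{d+1}/c_d=\frac{\pi^2}{2d(2d+3)}\leq\frac{\pi^2}{10}<1$. The alternating sum \eqref{eq:dilaton} thus has
  non-increasing terms, and lies between $1-\frac{\pi^2}{10}$ and $1$ times its first term $\frac1{12}[1,0^n]_g$. Hence
  (3) follows from (2).
\end{proof}

\section{One more handle multiplies the volume by about $g^2$}
\label{sec:ratio}

This section contains the new step. Let us set
\[
  u_0=1,\qquad u_g=V_{g,2}\quad\text{and}\quad s_g=\sum_{i=1}^{g-1}u_i\,u_{g-i}\quad\text{for }g\geq1.
\]
By Lemma \ref{lemm:basic}(3) and $V_{0,3}=1$,
\begin{equation}
  \label{eq:cusps}
  V_{h,n}\asymp(h+1)^{n-2}\,u_h\qquad\text{for }0\leq n\leq4,\quad 2h-2+n>0.
\end{equation}
By Lemma \ref{lemm:basic}(2), the KdV equation yields
\begin{equation}
  \label{eq:sandwich}
  \tfrac12\,u_g\leq V_{g-1,4}+6\,s_g\leq u_g\qquad\text{for }g\geq1.
\end{equation}

\begin{prop}
  \label{prop:ratio}
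  For $g\geq1$, we have $s_g\leq u_g/6$ and $u_g\asymp g^2\,u_{g-1}$.
\end{prop}

The idea is to remove a handle from the smaller factor of each product in $s_g$. That factor has genus at most $g/2$, so
we gain a factor $4$, whereas only a factor $2$ is lost between the two sides of \eqref{eq:sandwich}.

\begin{proof}
  By \eqref{eq:cusps}, $V_{g-1,4}\asymp g^2u_{g-1}$. The right-hand inequality in \eqref{eq:sandwich} therefore gives
  both $s_g\leq u_g/6$ and $g^2u_{g-1}=O(u_g)$.

  Fix $C$ such that $V_{g-1,4}\leq Cg^2u_{g-1}$ for all $g\geq1$, and let $K=4C+48u_1$. We prove that
  $u_g\leq Kg^2u_{g-1}$ by induction on $g$. For $g=1$ this follows from \eqref{eq:sandwich}, since $s_1=0$. For
  $g\geq2$, the induction hypothesis applied to the indices $2\leq i\leq g/2$ gives
  \[
    s_g\leq2\sum_{1\leq i\leq g/2}u_i\,u_{g-i}
    \leq2u_1u_{g-1}+\frac{Kg^2}{4}\cdot2\sum_{2\leq i\leq g/2}u_{i-1}\,u_{g-i}.
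  \]
  In the last sum $1\leq i-1<g-i$, so each of its terms occurs twice in $s_{g-1}$. Twice this sum is thus at most
  $s_{g-1}\leq u_{g-1}/6$. By the left-hand inequality in \eqref{eq:sandwich},
  \[
    u_g\leq2V_{g-1,4}+12\,s_g\leq\Big(2C+24u_1+\frac K2\Big)g^2u_{g-1}=Kg^2u_{g-1}.\qedhere
  \]
\end{proof}

\section{Short tangles are unlikely}
\label{sec:random}

\subsection{The total volume of the complements}

Let $\mathcal{Y}_g$ be the set of topological types of compact oriented surfaces, not necessarily connected, with Euler
characteristic $3-2g$ and at most three numbered boundary circles, in which every component has non-empty boundary and
negative Euler characteristic.

\begin{coro}
  \label{coro:complements}
  For $g\geq3$, we have $\sum_{Y\in\mathcal{Y}_g}V_Y=O(V_g/g)$.
\end{coro}

\begin{proof}
  Let $Y\in\mathcal{Y}_g$. For each component, of signature $(h,n)$, write $2h-2+n=2j+\varepsilon$ with $j\geq0$ and
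  $\varepsilon\in\{0,1\}$. We have $h<g$ and $1\leq n\leq3$, so
  \[
    V_{h,n}=O(g^{\varepsilon}u_j).
  \]
  Indeed, this is \eqref{eq:cusps} when $n\geq2$, and $V_{h,1}\asymp u_h/h\asymp h\,u_{h-1}$ by Proposition
  \ref{prop:ratio}.

  There are at most three components, and their numbers $2j+\varepsilon$ add up to $2g-3$. Hence
  $(\sum j,\sum\varepsilon)$ equals $(g-2,1)$ or $(g-3,3)$. List the values of $j$, and add zeros if necessary to get a
  triple $(j_1,j_2,j_3)$; recall that $u_0=1$. Since $j$ and $n$ determine $h$, each triple arises from $O(1)$ types $Y$.

  By Proposition \ref{prop:ratio}, $\sum_{i=0}^mu_iu_{m-i}\leq3u_m$ for all $m\geq0$. Applying this twice gives
  $\sum_{j_1+j_2+j_3=m}u_{j_1}u_{j_2}u_{j_3}\leq9u_m$. Therefore,
  \[
    \sum_{Y\in\mathcal{Y}_g}V_Y=O\big(g\,u_{g-2}+g^3u_{g-3}\big)=O\Big(\frac{u_g}{g^3}\Big)=O\Big(\frac{V_g}{g}\Big),
  \]
  where the last two steps use Proposition \ref{prop:ratio} and \eqref{eq:cusps} respectively.
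\end{proof}

\subsection{The probability of a tangle}

It remains to compute a first moment, as in \cite{MT}.

\begin{theo}
  \label{theo:main}
  For $g\geq2$ and $L>0$,
  \[
    \Pwp{X\text{ is }L\text{-tangled}}=O\left(\frac{(1+L^2)\,e^L}{g}\right).
  \]
  In particular, for $0<a<1$,
  \[
    \Pwp{X\text{ is }(a\log g)\text{-tangle-free}}=1-O\left(\frac{(\log g)^2}{g^{1-a}}\right).
  \]
\end{theo}

\begin{proof}
  The bound is trivial for $g=2$, so let $g\geq3$. If two boundary geodesics of a pair of pants coincide in $X$, its
  closure is a one-holed torus with a shorter boundary. An $L$-tangled surface therefore contains a one-holed torus or
  a pair of pants $T$ bounded by $k\in\{1,3\}$ disjoint simple closed geodesics, of total length at most $2L$. Once
  these are numbered, the complement of $T$ has a type $Y\in\mathcal{Y}_g$. This type determines $k$, hence the
  signature of $T$, and, by the classification of surfaces, the mapping class group orbit of the boundary multicurve.

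  By Markov's inequality, \eqref{eq:integration} and Lemma \ref{lemm:basic}(1), a given type $Y$ occurs with probability
  at most
  \[
    \frac{V_Y}{V_g}\int_{\ell\in\R_{\geq0}^k,\ |\ell|\leq2L}V_T(\ell)\,e^{|\ell|/2}\di\ell.
  \]
  By \eqref{eq:base}, the image of the measure $V_T(\ell)\di\ell$ under $\ell\mapsto t=|\ell|$ has density $t^2/2$ or
  $(t^2+4\pi^2)/48$. Both are at most $1+t^2$, so the integral is at most $2(1+4L^2)e^L$. Summing over $Y$ with
  Corollary \ref{coro:complements} proves the first claim. The second is the case $L=a\log g$.
\end{proof}

\begin{rema}
  The case-by-case study in \cite{MT} also shows that tangles with a disconnected complement are rarer, by a further
  factor $1/g$ at least. Our argument does not recover this refinement, which the theorem does not require.
\end{rema}

\begin{thebibliography}{9}

\bibitem{Bor}
C.~Bordenave, A new proof of Friedman's second eigenvalue theorem and its extension to random lifts,
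\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).

\bibitem{DN}
N.~Do and P.~Norbury, Weil-Petersson volumes and cone surfaces,
\emph{Geom. Dedicata} 141 (2009), 93--107; arXiv:math/0603406.

\bibitem{LX09}
K.~Liu and H.~Xu, Recursion formulae of higher Weil-Petersson volumes,
\emph{Int. Math. Res. Not.} (2009), 835--859.

\bibitem{LX26}
K.~Liu and H.~Xu, Uniform asymptotics and the Weil--Petersson constant,
arXiv:2610.33752 (2026).

\bibitem{Mir07}
M.~Mirzakhani, Simple geodesics and Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces,
\emph{Invent. Math.} 167 (2007), 179--222.

\bibitem{Mir13}
M.~Mirzakhani, Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus,
\emph{J. Differential Geom.} 94 (2013), 267--300; arXiv:1012.2167.

\bibitem{MZ}
M.~Mirzakhani and P.~Zograf, Towards large genus asymptotics of intersection numbers on moduli spaces of curves,
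\emph{Geom. Funct. Anal.} 25 (2015), 1258--1289; arXiv:1112.1151.

\bibitem{MT}
L.~Monk and J.~Thomas, The tangle-free hypothesis on random hyperbolic surfaces,
\emph{Int. Math. Res. Not.} (2022); arXiv:2008.09363.

\end{thebibliography}

\end{document}
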